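\RequirePackage{amsmath,amssymb}
\documentclass{llncs}

\usepackage{subcaption}
\usepackage{tikz}
\tikzset{circ/.style = {circle,draw,fill,inner sep=1pt}}

\spnewtheorem{Claim}{Claim}{\itshape}{\rmfamily}
\newenvironment{cproof}{\par\noindent\textit{Proof.} }{\hfill $\diamondsuit$\par\medskip}

\title{On Coloring Contact Graphs of Paths on a Grid: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \textit{CPG graph} is the contact graph of a family of interiorly disjoint paths on a grid; it is \textit{$B_k$-CPG} if the paths can be chosen with at most $k$ bends each. Deniz, Galby, Munaro and Ries proved that {\sc 3-Colorability} is $\mathsf{NP}$-complete in $B_0$-CPG. We give a short proof in which each vertex of a planar graph becomes a horizontal segment and each edge becomes a letter \textsf{H} made of six segments. The resulting graphs are moreover planar. We also simplify the proofs of their bounds on the clique number, which yield that CPG graphs are 6-colorable. In particular, a count on the four sides of a representation replaces the case analysis showing that $K_6$ is not $B_1$-CPG.
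\end{abstract}


\section{Introduction}

Deniz et al.~\cite{cpg} began the systematic study of \textit{Contact graphs of Paths on a Grid} (\textit{CPG graphs}). The vertices of such a graph are grid paths with pairwise disjoint interiors, and its edges record which paths touch. Allowing at most $k$ \textit{bends} (right-angle turns) per path gives the subclass \textit{$B_k$-CPG}. These classes are contact versions of the VPG graphs of Asinowski et al.~\cite{asinowski}, and their structure and recognition have since been examined further (see \cite{bonomo,champseix,sun}).

Two theorems of \cite{cpg} describe how these graphs behave with respect to coloring. On the one hand, they do not contain $K_7$ and, as a consequence, six colors always suffice. On the other hand, {\sc 3-Colorability} is $\mathsf{NP}$-complete already in $B_0$-CPG, which strengthens a result of Hlin\v{e}n\'{y} \cite{hlineny} on contact graphs of curves. The later papers \cite{bonomo,champseix} quote the hardness theorem from \cite{cpg}, and we know of no other proof of either theorem.

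The reduction in \cite{cpg} starts from an orthogonal drawing of a planar graph of maximum degree 4, with up to four bends per edge. The segment of a vertex is defined by cases, according to the shapes of the incident edges. Auxiliary segments are inserted between bends and linked by two gadgets: one, with seven new vertices, forces two colors to differ, and the other, with eleven, forces them to agree. The gadgets are verified by going through their colorings.

Our main purpose is to give a simpler reduction (see Section~\ref{sec:coloring}). We start from a \textit{visibility representation} \cite{rosenstiehl,tamassia86}, where vertices are already segments and edges have no bends. No color has to be carried around a corner, so the auxiliary segments, the equality gadget and the geometric cases all disappear. The remaining gadget is the inequality gadget of \cite{cpg} with one vertex deleted, and it is verified without cases. This does not move work into the drawing step: the orthogonal drawing algorithm \cite{tamassia89} invoked in \cite{cpg} itself begins by computing a visibility representation. A full proof of the drawing lemma is nevertheless included in the Appendix.

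We also shorten the proofs of the clique bounds (see Section~\ref{sec:cliques}). For $K_7$, we keep the outline of \cite{cpg}, but need neither the classification of paths by the types of their endpoints nor the search for a $K_{3,3}$ minor. For $K_6$ and paths with one bend, an extremal argument takes the place of several pages of cases. The other results of \cite{cpg}, such as those on recognition, are not revisited.


\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and our terminology follows \cite{diestel}. The \textit{grid} has $\mathbb{Z}^2$ as its set of \textit{grid-points} and the unit horizontal and vertical segments between them as its \textit{grid-edges}. A \textit{path} on the grid has at least one grid-edge and is viewed as a simple curve; its \textit{interior} is this curve without its two endpoints.

A \textit{CPG representation} of $G=(V,E)$ is a family $(P_v)_{v\in V}$ of paths with pairwise disjoint interiors such that, for $u\neq v$, we have $P_u\cap P_v\neq\emptyset$ exactly when $uv\in E$. In particular, no grid-edge is used twice. A \textit{contact point} is a point lying on at least two paths; it is an endpoint of all of them except possibly one.

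For a grid-point $p$, let $e(p)$ be the number of paths ending at $p$, and let $f(p)$ be the number of grid-edges at $p$ used by no path. The next lemma is the weight count of \cite{cpg}, written so as to display what each unused grid-edge costs.

\begin{lemma}
\label{count}
Every CPG representation of a graph $G=(V,E)$ satisfies
\[2|E| \leq 6|V| - \sum_p e(p)f(p),\]
and equality holds only if no two paths have more than one common point.
\end{lemma}

\begin{proof}
Fix $p$ and write $e=e(p)$, $f=f(p)$. If $p$ is interior to no path, then it lies on $e$ paths and $e-1=3-f$. Otherwise, it lies on $e+1$ paths and $e+1=3-f$. Either way, exactly $e(3-f)$ ordered pairs of distinct paths meet at $p$. Now sum over $p$ and use $\sum_p e(p)=2|V|$. \qed
\end{proof}

A \textit{visibility representation} of $G=(V,E)$ consists of pairwise disjoint horizontal segments $P_v$ ($v\in V$), called \textit{bars}, and pairwise disjoint closed axis-parallel rectangles $R_{uv}$ ($uv\in E$), all nondegenerate, with the following property: $R_{uv}$ has one horizontal side in $P_u$, has the other in $P_v$, and meets no further bar. The following classical fact is usually stated with vertical segments instead of rectangles. Section~\ref{app:vis} of the Appendix proves it in the present form.

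\begin{lemma}[\cite{rosenstiehl,tamassia86}]
\label{vis}
Given a planar graph on $n$ vertices, one can compute in polynomial time a visibility representation whose coordinates are integers of magnitude $O(n)$.
\end{lemma}


\section{Cliques in CPG Graphs}
\label{sec:cliques}

This section derives both clique bounds from Lemma~\ref{count}. The hardness proof does not depend on it.

\begin{theorem}[\cite{cpg}]
\label{K7}
No CPG graph contains $K_7$.
\end{theorem}

\begin{proof}
Suppose that seven paths pairwise touch, and discard all others. Since $2\cdot 21=6\cdot 7$, Lemma~\ref{count} shows that any two paths meet exactly once and that all four grid-edges are used at every endpoint. Thus the contact points are precisely the endpoints, and each lies on three or four paths. If four paths shared a point, a fifth would meet them at four distinct points, with at least two new neighbors at each, and would have eight neighbors. So every contact point lies on three paths, and there are $21/3=7$ contact points.

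Cutting the paths at these points gives a 4-regular plane graph, which is simple because two paths meet only once. It has 7 vertices, 14 edges and, by Euler's formula, at least 9 faces. As all degrees are even, the faces can be colored black and white so that every edge has a different color on each side. Some five faces receive the same color, and their boundaries require at least $5\cdot 3>14$ distinct edges, a contradiction. \qed
\end{proof}

The bound is attained with two bends, but not with one.

\begin{proposition}[\cite{cpg}]
\label{K6}
The graph $K_6$ is $B_2$-CPG and is not $B_1$-CPG.
\end{proposition}

\begin{proof}
The following six paths, taken from \cite{cpg} and listed by their endpoints and bends, represent $K_6$:
\[
\begin{array}{l@{\qquad}l}
(1,1),(0,1),(0,4),(3,4); & (1,1),(2,1),(2,3),(3,3);\\
(1,4),(1,2),(2,2); & (1,4),(1,5),(3,5),(3,2);\\
(1,2),(1,0),(3,0),(3,2); & (2,2),(4,2),(4,4),(3,4).
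\end{array}
\]

Suppose now that $K_6$ has a representation with at most one bend per path. A path meets at most three others at any one point, so it has at least two contact points. After trimming each path to the part between its first and last contact points, every endpoint is a contact point.

\begin{Claim}
\label{side}
There is a grid-point $p$ with $e(p)\geq 2$ whose left grid-edge is unused.
\end{Claim}

\begin{cproof}
Let $C$ be the leftmost column met by the paths; no grid-edge to its left is used. At least two grid-edges are used at every grid-point of a path, so some path runs along $C$. Having at most one bend, it follows $C$ to one of its endpoints, and by symmetry we may assume that it does so upwards. Let $p$ be the highest point of $C$ at which a path ends coming from below, and let $Q$ be another path containing $p$. If $p$ were interior to $Q$, then $Q$ would use the grid-edges to the right of $p$ and above $p$. Its only bend would be at $p$, so it would go up $C$ to a higher endpoint, contrary to the choice of $p$. Hence $Q$ also ends at~$p$.
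\end{cproof}

By rotation, Claim~\ref{side} holds for each of the four directions. In $\sum_p e(p)f(p)$, the term $e(p)$ is counted once for each unused direction at $p$. The sum is therefore at least $4\cdot 2$, whether or not the four points are distinct, and Lemma~\ref{count} gives the contradiction $30\leq 36-8$. \qed
\end{proof}


\section{Coloring}
\label{sec:coloring}

We first recall how the bound on the chromatic number follows; this deduction is the one in \cite{cpg}.

\begin{theorem}[\cite{cpg}]
\label{6color}
Every CPG graph has chromatic number at most 6.
\end{theorem}

\begin{proof}
A smallest counterexample is connected and has minimum degree at least~6, so it is 6-regular by Lemma~\ref{count}. By Brooks' Theorem \cite{brooks}, the only connected graph of maximum degree 6 that is not 6-colorable is $K_7$, which Theorem~\ref{K7} excludes. \qed
\end{proof}

We now come to the hardness theorem. Apart from the restriction to planar graphs, the statement is that of \cite{cpg}.

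\begin{theorem}
\label{3color}
{\sc 3-Colorability} is $\mathsf{NP}$-complete for $B_0$-CPG graphs, even if the graph is planar and is given with a representation without bends.
\end{theorem}

\begin{proof}
Membership in $\mathsf{NP}$ is clear. We reduce from {\sc 3-Colorability} of planar graphs, which is $\mathsf{NP}$-complete \cite{garey}.

Given a planar graph $G=(V,E)$, compute a visibility representation by Lemma~\ref{vis} and double all coordinates. Keep the bars, and replace each rectangle by a letter \textsf{H}, formed by its two vertical sides and the horizontal segment joining their midpoints. Cut each of the three strokes at its midpoint, which is a grid-point, and name the six halves as in Fig.~\ref{letter}.

\begin{figure}[htb]
\centering
\begin{subfigure}[b]{.47\textwidth}
\centering
\begin{tikzpicture}[scale=.65,>=stealth]
\draw[thick,<->] (-1,0) -- (5,0) node[right] {\scriptsize $P_u$};
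\draw[thick,<->] (-1,4) -- (5,4) node[right] {\scriptsize $P_v$};
\draw[thick,<->] (0,0) -- (0,2) node[midway,left] {\scriptsize $a$};
\draw[thick,<->] (0,2) -- (0,4) node[midway,left] {\scriptsize $b$};
\draw[thick,<->] (0,2) -- (2,2) node[midway,above] {\scriptsize $c$};
\draw[thick,<->] (4,0) -- (4,2) node[midway,right] {\scriptsize $a'$};
\draw[thick,<->] (4,2) -- (4,4) node[midway,right] {\scriptsize $b'$};
\draw[thick,<->] (2,2) -- (4,2) node[midway,above] {\scriptsize $c'$};
\end{tikzpicture}
\caption{The six segments inside $R_{uv}$.}
\label{letter}
\end{subfigure}
\hfill
\begin{subfigure}[b]{.47\textwidth}
\centering
\begin{tikzpicture}[scale=.6]
\node[circ,label=below:{\scriptsize $u$}] (u) at (2,0) {};
\node[circ,label=above:{\scriptsize $v$}] (v) at (2,4) {};
\node[circ,label=left:{\scriptsize $a$}] (a) at (0,1) {};
\node[circ,label=left:{\scriptsize $b$}] (b) at (0,3) {};
\node[circ,label=above:{\scriptsize $c$}] (c) at (1.3,2) {};
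\node[circ,label=right:{\scriptsize $a'$}] (aa) at (4,1) {};
\node[circ,label=right:{\scriptsize $b'$}] (bb) at (4,3) {};
\node[circ,label=above:{\scriptsize $c'$}] (cc) at (2.7,2) {};
\draw (u) -- (a) -- (b) -- (v) -- (bb) -- (aa) -- (u)
(a) -- (c) -- (b) (aa) -- (cc) -- (bb) (c) -- (cc);
\end{tikzpicture}
\caption{The gadget $H_{uv}$.}
\label{gadget}
\end{subfigure}
\caption{Replacing the edge $uv$. Arrowheads indicate endpoints.}
\end{figure}

The bars and the halves have pairwise disjoint interiors, so their contact graph $G'$ is $B_0$-CPG, and it is obtained in polynomial time. The halves inside $R_{uv}$ meet only one another, $P_u$ and $P_v$. Thus $G'$ arises from $G$ by replacing each edge $uv$ with the gadget $H_{uv}$ of Fig.~\ref{gadget}, which consists of the triangles $abc$ and $a'b'c'$ and the edges $ua$, $ua'$, $vb$, $vb'$ and $cc'$. Since the gadget has a plane drawing with $u$ and $v$ on the outer face, $G'$ is planar.

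\begin{Claim}
\label{differ}
An assignment of colors from $\{1,2,3\}$ to $u$ and $v$ extends to a 3-coloring of $H_{uv}$ if and only if the two colors differ.
\end{Claim}

\begin{cproof}
If $u$ and $v$ both have color 1, say, then $a$ and $b$ take the colors 2 and 3 in some order, so $c$ has color 1. For the same reason its neighbor $c'$ has color 1, which is impossible. If $u$ has color 1 and $v$ has color 2, say, color $a,b,c$ with $2,1,3$ and $a',b',c'$ with $2,3,1$.
\end{cproof}

Distinct gadgets share only vertices of $V$. By Claim~\ref{differ}, the restrictions to $V$ of the 3-colorings of $G'$ are therefore exactly the 3-colorings of $G$. \qed
\end{proof}

\noindent\textit{Remark.} The gadget $H_{uv}$ is the gadget $H'$ of \cite{cpg} without its vertex $6$. Its ingredients are classical: each triangle acts as the usual ``or'' gadget of reductions to {\sc 3-Colorability} (see \cite{garey}), and identifying $u$ with $v$ gives the Moser spindle~\cite{moser}.


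\section{Conclusion}
\label{sec:conclusion}

Two questions are not answered by the arguments above.

\begin{enumerate}
\item Do five colors suffice for every $B_1$-CPG graph? This was asked in \cite{cpg}.
\item {\sc 3-Colorability} is $\mathsf{NP}$-complete for planar graphs of maximum degree 4 \cite{garey}, so the reduction above gives hardness for $B_0$-CPG graphs of maximum degree~8. How far can this degree bound be lowered?
\end{enumerate}


\section{Appendix}

\subsection{Proof of Lemma \ref{vis}}
\label{app:vis}

The argument is standard: bars are stacked following the canonical ordering of de~Fraysseix et al.~\cite{fpp}, as for instance in \cite{lin}.

Superfluous bars and rectangles can be erased at the end, so we may first extend the input, in polynomial time, to a plane triangulation. More generally, let $T$ be either a single edge $w_1w_2$, in which case we set $t=2$, or a plane graph bounded by a cycle $w_1\cdots w_t$ whose inner faces are triangles. By induction on the number of vertices, we construct a visibility representation of $T$ and disjoint nonempty open intervals $I_1,\dots,I_t$, in this order from left to right, such that:
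\begin{itemize}
\item[$(*)$] every vertical line with abscissa in $I_j$ avoids all rectangles, and the highest bar it meets is $P_{w_j}$.
\end{itemize}

For a single edge, take the bars $P_{w_1}=[0,2]\times\{0\}$ and $P_{w_2}=[1,3]\times\{1\}$, the rectangle $[1,2]\times[0,1]$, and the intervals $I_1=(0,1)$ and $I_2=(2,3)$.

If $t\geq 3$, choose an edge $w_pw_q$ with $q-p\geq 2$ and $q-p$ as small as possible; the edge $w_1w_t$ is a candidate. Let $v=w_{p+1}$. An edge $vw_j$ with $j<p$ or $j>q$ would cross $w_pw_q$, and one with $p+3\leq j\leq q$ would contradict minimality. So the only neighbors of $v$ on the outer cycle are $w_p$ and $w_{p+2}$. As the inner faces are triangles, the neighbors of $v$, in their order around $v$, form a path $z_1\cdots z_k$ from $z_1=w_p$ to $z_k=w_{p+2}$. Hence $T-v$ is a graph of the same kind, whose boundary sequence is obtained by replacing $w_p,v,w_{p+2}$ with $z_1,\dots,z_k$.

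Apply the induction hypothesis to $T-v$, and let $J_1,\dots,J_k$ be the intervals of $z_1,\dots,z_k$. Let $M_i$ be the closed middle third of $J_i$. Place $P_v$ one unit above the highest bar, from the left end of $M_1$ to the right end of $M_k$, and let $R_{vz_i}$ be the rectangle over $M_i$ between $P_{z_i}$ and $P_v$. By $(*)$, this is a visibility representation of $T$. To restore $(*)$, assign the open left third of $J_1$ to $w_p$, the open right third of $J_1$ to $v$, and the open right third of $J_k$ to $w_{p+2}$. The other outer vertices keep their intervals. This completes the induction.

All abscissae are multiples of $3^{-n}$ in $[0,3]$, so they have $O(n)$ bits and the construction takes polynomial time. Finally, replace each of the $O(n)$ abscissae of ends of bars and corners of rectangles by its rank among them. This preserves all incidences and gives integer coordinates of magnitude $O(n)$. \qed

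\end{document}
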